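\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lem}[Theo]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\domdim}{domdim}
\DeclareMathOperator{\gldim}{gldim}
\newcommand{\Ndomdim}{\nu\mbox{-}\domdim}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\otimesL}{\otimes^{\mathbf L}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Db}[1]{\mathscr{D}^{\mathrm b}(#1)}
\newcommand{\Dm}[1]{\mathscr{D}^{-}(#1)}
\newcommand{\Kb}[1]{\mathscr{K}^{\mathrm b}(#1)}
\newcommand{\proj}[1]{#1\mbox{\sf -proj}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Powers of the Nakayama functor]{Powers of the Nakayama functor, derived restriction and invariance of homological dimensions}
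\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fang, Hu and Koenig proved that derived equivalent split algebras with anti-automorphisms fixing simples have equal global dimensions, and also equal dominant dimensions when both are positive. This article gives a short proof, which does not need the algebras to be split. Each dimension is the rate at which powers of the derived Nakayama functor, or of its inverse, move the top cohomology of a suitable simple module. A derived equivalence moves top cohomology by a bounded amount, so it cannot change such a rate.

The same method proves their derived restriction theorem and their invariance theorem for almost self-injective algebras.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two derived equivalent finite dimensional algebras may differ in global dimension and in dominant dimension, and their centraliser subalgebras need not be derived equivalent. Fang, Hu and Koenig \cite{FHK} found natural hypotheses that exclude this behaviour. Their three main theorems are proved here by one short argument. The terms used in the statements are recalled in Sections \ref{sec:dim} and \ref{sec:inv}.

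\medskip
\noindent{\bf Derived Restriction Theorem (Theorem \ref{thm:restriction}):}
{\em If two algebras of $\nu$-dominant dimension at least one are derived equivalent, then so are their associated self-injective algebras.}

\medskip
\noindent{\bf First Invariance Theorem (Theorem \ref{thm:first}):}
{\em Two almost self-injective algebras that are derived equivalent have equal global dimensions and equal dominant dimensions.}

\medskip
\noindent{\bf Second Invariance Theorem (Theorem \ref{thm:second}):}
{\em Suppose that each of two derived equivalent algebras has an anti-automorphism fixing simples. Then their global dimensions agree. Their dominant dimensions agree as well, provided both are positive.}

\medskip
In \cite{FHK} the last theorem also assumes the algebras to be split, and each theorem has a method of its own. The restriction theorem rests on an induction over complexes fixed by the Nakayama functor $\nu$. The first invariance theorem uses mutation of tilting complexes and the theory of almost $\nu$-stable derived equivalences. The second one is proved in derived categories of enveloping algebras. There, canonical triangles attached to an idempotent are transported along the equivalence, and their cohomology bimodules are shown to be stable under the anti-automorphism.

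None of these steps is needed below. We only keep track of $\sup X$, the highest degree in which a complex $X$ of left modules has cohomology. Let $g$ and $d$ be the global and the dominant dimension. The functor $\nu^{-1}$ raises $\sup$ by at most $g$. On complexes orthogonal to the projective-injective modules, $\nu$ lowers $\sup$ by at least $d$. This singles out those complexes and gives the restriction theorem. The two estimates stay sharp under iteration as soon as there are simple modules $S$ and $T$, each a quotient of the extremal cohomology of the image of the other (Lemma \ref{lem:compare}). One of these two relations can always be arranged. The other follows because $S\cong T$ in the almost self-injective case, and by symmetry when there is an anti-automorphism.

Beyond textbook homological algebra, the proofs use only Rickard's basic theorems on derived equivalences. No result of \cite{FHK} is used. The structure theorem \cite[Theorem 5.4]{FHK} for equivalences between almost self-injective algebras is bypassed, and is not reproved.

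Several ideas come from earlier work. The compatibility of derived equivalences with $\nu$ already drives the proof of the restriction theorem in \cite{FHK}. Using an anti-automorphism to obtain non-vanishing in an extremal degree is the idea of \cite[Lemma 5.9]{FHK}; a related use of a duality occurs in work of Mazorchuk and Ovsienko \cite{MO}. Al-Nofayee and Rickard \cite{AR} used powers of $\nu$ to show that self-injectivity is a derived invariant over algebraically closed fields. Iyama \cite[Proposition 5.4, Lemma 5.5]{Iy} computed the extremal cohomology of powers of the shifted Serre functor by iterating a functor on modules, and the first half of Lemma \ref{lem:compare} is a variant of this. Growth rates of powers of a Serre functor are the Serre dimensions studied by Elagin and Lunts \cite[Definition 5.3]{EL}. What is added here is that dominant dimension and derived restriction are governed by such a rate too, and that a pair of simple modules forces the rates to equal $g$ and $d$.

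\section{Two homological dimensions and the Nakayama functor}\label{sec:dim}

After fixing notation, this section expresses each of the two dimensions as an estimate for the Nakayama functor.

\subsection{General conventions}

Algebras are finite dimensional over a field $k$. Functors and anti-automorphisms are $k$-linear, and $\DD=\Hom_k(-,k)$. Modules are finitely generated, and are left modules by default. A simple module $S$ has projective cover $P(S)$ and injective envelope $I(S)$.

We write $\Kb{\proj A}\subseteq\Db A\subseteq\Dm A$ for the categories of perfect, bounded and right bounded complexes in the derived category of $A$-modules. Subcategories are full and closed under isomorphisms, and $\Hom$ without subscript is taken in the derived category. For $X\in\Dm A$ put
\[
\sup X=\sup\{i\mid \HH^i(X)\neq0\}\in\mathbb Z\cup\{-\infty\}.
\]
Truncation shows that for every module $M$,
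\begin{equation}\label{eq:top}
\Hom(X,M[-m])\cong\Hom_A(\HH^m(X),M)\qquad\text{if }\sup X\leq m.
\end{equation}
The \emph{derived Nakayama functor} is $\nu=\nu_A=\DD(A)\otimesL_A-:\Dm A\to\Dm A$. It restricts to an equivalence from projective to injective modules, with $\nu P(S)\cong I(S)$.

\subsection{Global dimension}

When $\gldim A$ is finite, $\nu$ is an auto-equivalence of $\Db A$ with quasi-inverse $\nu^{-1}=\RHom_A(\DD(A),-)$, and Serre duality $\Hom(Y,\nu X)\cong\DD\Hom(X,Y)$ holds in $\Db A$; see \cite[I.4.6]{Ha}.

\begin{Lem}\label{lem:gl}
Let $g=\gldim A$ be finite. Then:

$(1)$ $\sup\nu^{-1}X\leq\sup X+g$ for all $X\in\Db A$.

$(2)$ $\Hom(\nu^{-1}S,T[-g])\cong\DD\Ext^g_A(T,S)$ for all modules $S$ and $T$.
\end{Lem}

\begin{proof}
The module $\DD(A)$ has a projective resolution of length at most $g$, which gives (1). Both sides of (2) are isomorphic to $\Hom(S[g],\nu T)$.
\end{proof}

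\subsection{Dominant dimension}

Let $0\to A\to I^0\to I^1\to\cdots$ be a minimal injective resolution. The \emph{dominant dimension} $\domdim A$ is the least $i$ with $I^i$ not projective, or $\infty$ if there is no such $i$. As in \cite{FHK}, $A$ has \emph{$\nu$-dominant dimension at least one}, written $\Ndomdim A\geq1$, if $\nu^n I^0$ is a projective module for all $n\geq0$.

Choose an idempotent $e$ such that $Ae$ is the direct sum of the indecomposable projective-injective modules, one from each isomorphism class. If $\domdim A\geq1$, then $\add I^0=\add Ae$, and $Ae$ is the minimal faithful module. The module $\nu(Ae)=\DD(eA)$ is injective and basic, with as many indecomposable summands as $Ae$. So it is projective exactly when it is isomorphic to $Ae$. Hence
\begin{equation}\label{eq:nudom}
\Ndomdim A\geq1\iff\domdim A\geq1\ \text{ and }\ \DD(eA)\cong Ae.
\end{equation}
Assume that these conditions hold. Then $\DD(eAe)=e\DD(eA)\cong eAe$, and $eAe$ is called the \emph{associated self-injective algebra} of $A$. Since $\Hom_A(Ae,S)\cong eS$ and $\Hom_A(S,\DD(eA))\cong\DD(eS)$, a simple module $S$ satisfies
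\begin{equation}\label{eq:simples}
eS=0\iff P(S)\text{ is not injective}\iff I(S)\text{ is not projective}.
\end{equation}
We will work in the triangulated subcategory
\[
\N_A=\{X\in\Dm A\mid e\HH^i(X)=0\text{ for all }i\}.
\]

\begin{Lem}\label{lem:dom}
Suppose $\Ndomdim A\geq1$, and let $d=\domdim A\leq\infty$. Then:

$(1)$ $\nu(\N_A)\subseteq\N_A$.

$(2)$ $\sup\nu X\leq\sup X-d$ for all $X\in\N_A$. If $d$ is finite, then $\sup\nu S=-d$ for some simple module $S\in\N_A$.

$(3)$ A complex $X\in\Dm A$ is in $\N_A$ if and only if $\sup\nu^nX\to-\infty$ as $n\to\infty$.
\end{Lem}

\begin{proof}
(1) By \eqref{eq:nudom}, $e\DD(A)=\DD(Ae)\cong eA$ as right modules. Tensoring with $X$ gives isomorphisms of vector spaces
\begin{equation}\label{eq:e}
e\HH^i(\nu X)\cong e\HH^i(X)\qquad\text{for all }X\in\Dm A\text{ and all }i.
\end{equation}

(2) For a simple module $S$, minimality of the injective resolution gives
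\[
\DD\Tor_i^A(\DD(A),S)\cong\Ext^i_A(S,A)\cong\Hom_A(S,I^i).
\]
So, by \eqref{eq:simples}, $d$ is the infimum of those $i$ for which $\HH^{-i}(\nu S)=\Tor^A_i(\DD(A),S)$ is non-zero for some simple $S\in\N_A$. This proves the second assertion. By induction on length, $\Tor_i^A(\DD(A),M)=0$ whenever $i<d$ and $eM=0$. The first assertion now follows from the spectral sequence $\Tor^A_i(\DD(A),\HH^j(X))\Rightarrow\HH^{j-i}(\nu X)$, which converges because $X$ is right bounded.

(3) If $X\in\N_A$, then $\sup\nu^nX\leq\sup X-n$ by (1) and (2), as $d\geq1$. If $e\HH^i(X)\neq0$ for some $i$, then $\sup\nu^nX\geq i$ for all $n$, by \eqref{eq:e}.
\end{proof}

\section{Derived equivalences}

This section recalls Rickard's results and then proves the lemma from which both invariance theorems will follow.

\subsection{Standard derived equivalences}

A \emph{derived equivalence} between $A$ and $B$ is a triangle equivalence $\Db A\to\Db B$.

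\begin{Theo}[Rickard {\cite[Sections 6 and 8]{R89}, \cite[Sections 3, 4 and Proposition 5.2]{R91}}]\label{thm:rickard}
Two algebras $A$ and $B$ are derived equivalent if and only if $\Kb{\proj A}$ and $\Kb{\proj B}$ are triangle equivalent. Given a derived equivalence, there is a bounded complex $\Delta$ of $B$-$A$-bimodules with the following properties.

$(1)$ $\F=\Delta\otimesL_A-:\Dm A\to\Dm B$ is an equivalence with quasi-inverse $\RHom_B(\Delta,-)$. Both functors preserve bounded complexes and perfect complexes.

$(2)$ Each perfect complex has isomorphic images under $\F$ and under the given equivalence.

$(3)$ $\F\circ\nu_A\cong\nu_B\circ\F$.
\end{Theo}

From now on, $\F$ denotes such a \emph{standard} equivalence whenever $A$ and $B$ are derived equivalent. Over $B$, the complex $\Delta\cong\F(A)$ is isomorphic to a complex of projective modules concentrated in some interval of degrees $[a,b]$. The formulae for the two functors in (1) give $\sup\F X\leq\sup X+b$ and $\sup\F^{-1}Y\leq\sup Y-a$. Thus
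\begin{equation}\label{eq:bounded}
\sup X+a\leq\sup\F X\leq\sup X+b\qquad\text{for all }X\in\Dm A.
\end{equation}

\subsection{Comparing rates}

\begin{Lem}\label{lem:compare}
Let $\Phi$ and $\Psi$ be triangle endofunctors of triangulated subcategories $\mathscr T\subseteq\Dm A$ and $\mathscr U\subseteq\Dm B$, respectively, such that $\F(\mathscr T)\subseteq\mathscr U$ and $\F\circ\Phi\cong\Psi\circ\F$ on $\mathscr T$. Let $c$ and $c'$ be integers with
\[
\sup\Phi X\leq\sup X+c\quad(X\in\mathscr T),\qquad
\sup\Psi Y\leq\sup Y+c'\quad(Y\in\mathscr U).
\]
Suppose that $\mathscr T$ contains simple modules $S$ and $T$, possibly isomorphic, with
\[
\Hom(\Phi S,T[-c])\neq0\neq\Hom(\Phi T,S[-c]).
\]
Then $\sup\Phi^nS=nc$ for all $n\geq0$, and $c\leq c'$.
\end{Lem}

\begin{proof}
The functor $\Phi_0=\Phi[c]$ does not increase $\sup$. By \eqref{eq:top}, $T$ is a quotient of $\HH^0(\Phi_0S)$ and $S$ is a quotient of $\HH^0(\Phi_0T)$.

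Suppose that $X\in\mathscr T$ has $\sup X\leq0$ and that $S$ is a quotient of $\HH^0(X)$. By \eqref{eq:top}, the quotient map comes from a morphism $X\to S$, and the cone $C$ of this morphism has $\sup C<0$. Then $\sup\Phi_0C<0$, so $\HH^0(\Phi_0X)\to\HH^0(\Phi_0S)$ is surjective. Therefore $T$ is a quotient of $\HH^0(\Phi_0X)$. The same holds with $S$ and $T$ exchanged.

Starting from $X=S$, we find that the modules $\HH^0(\Phi_0^nS)$ have $S$ and $T$ alternately as quotients. Hence $\sup\Phi^nS=nc$. Now \eqref{eq:bounded} yields
\[
nc+a\leq\sup\F\Phi^nS=\sup\Psi^n\F S\leq nc'+b
\]
for all $n\geq0$, and so $c\leq c'$.
\end{proof}

\section{Derived restriction theorem}

Lemma \ref{lem:dom}(3) describes $\N_A$ without mentioning the idempotent $e$. Passing to orthogonal categories turns this description into the restriction theorem.

\begin{Theo}[Derived Restriction Theorem]\label{thm:restriction}
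Let $A$ and $B$ be derived equivalent algebras of $\nu$-dominant dimension at least one, with associated self-injective algebras $eAe$ and $fBf$. Then $\F(\N_A)=\N_B$, and every derived equivalence from $A$ to $B$ restricts to an equivalence $\Kb{\add Ae}\to\Kb{\add Bf}$. In particular, $eAe$ and $fBf$ are derived equivalent.
\end{Theo}

\begin{proof}
By Theorem \ref{thm:rickard}(3) and \eqref{eq:bounded}, $\sup\nu_A^nX$ tends to $-\infty$ if and only if $\sup\nu_B^n\F X$ does. So $\F(\N_A)=\N_B$ by Lemma \ref{lem:dom}(3).

\smallskip
{\em Claim. A perfect complex $P$ is in $\Kb{\add Ae}$ if and only if $\Hom(P,\N_A)=0$.}

\smallskip
The condition is necessary because $\Hom(Ae,X[i])\cong e\HH^i(X)$. Conversely, represent $P$ by a bounded complex of projective modules whose differentials have images in the radicals. For every simple module $S$ with $eS=0$, the condition gives $\Hom_A(P^i,S)\cong\Hom(P,S[-i])=0$. Hence $P^i\in\add Ae$ for all $i$, proving the claim.

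\smallskip
By the claim for $A$ and for $B$, the functor $\F$ maps $\Kb{\add Ae}$ onto $\Kb{\add Bf}$. By Theorem \ref{thm:rickard}(2), so does the given equivalence. Finally, $\add Ae\simeq\proj{eAe}$ and $\add Bf\simeq\proj{fBf}$, so the last assertion follows from the first sentence of Theorem \ref{thm:rickard}.
\end{proof}

\section{Invariance of homological dimensions}\label{sec:inv}

The first subsection reduces both invariance theorems to exchanging two simple modules. The exchange is then carried out for each of the two classes of algebras. Throughout, $g=\gldim A$ and $d=\domdim A$.

\subsection{Two inequalities}

\begin{Prop}\label{prop:ineq}
Let $A$ and $B$ be derived equivalent algebras.

{\rm (a)} The inequality $\gldim A\leq\gldim B$ holds if $g\in\{0,\infty\}$, or if all simple $A$-modules $S$ and $T$ satisfy
\begin{equation}\tag{G}\label{G}
\Ext^g_A(S,T)\neq0\ \Longrightarrow\ \Ext^g_A(T,S)\neq0.
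\end{equation}

{\rm (b)} Let $A$ and $B$ have $\nu$-dominant dimension at least one. The inequality $\domdim A\geq\domdim B$ holds if $d=\infty$, or if all simple modules $S,T\in\N_A$ satisfy
\begin{equation}\tag{D}\label{D}
\Hom(\nu S,T[d])\neq0\ \Longrightarrow\ \Hom(\nu T,S[d])\neq0.
\end{equation}
\end{Prop}

\begin{proof}
(a) An algebra has finite global dimension exactly when all its bounded complexes are perfect, and $\F$ preserves this property in both directions. So we may assume that both global dimensions are finite and $g>0$. There are simple modules with $\Ext^g_A(S,T)\neq0$. By \eqref{G} and Lemma \ref{lem:gl}, we can apply Lemma \ref{lem:compare} to $\nu_A^{-1}$ on $\Db A$ and $\nu_B^{-1}$ on $\Db B$, with $c=g$ and $c'=\gldim B$.

(b) We may assume that $d$ is finite. By Lemma \ref{lem:dom}, there is a simple $S\in\N_A$ with $\sup\nu S=-d$, and $\nu S\in\N_A$. Let $T$ be a simple quotient of $\HH^{-d}(\nu S)$. Then $T\in\N_A$, and $\Hom(\nu S,T[d])\neq0$ by \eqref{eq:top}. Let $d'$ be any integer with $d'\leq\domdim B$. By \eqref{D}, Lemma \ref{lem:dom} and Theorem \ref{thm:restriction}, we can apply Lemma \ref{lem:compare} to $\nu_A$ on $\N_A$ and $\nu_B$ on $\N_B$, with $c=-d$ and $c'=-d'$. It gives $d\geq d'$.
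\end{proof}

\subsection{Almost self-injective algebras}

Following \cite{FHK}, $A$ is \emph{almost self-injective} if $\Ndomdim A\geq1$ and all indecomposable projective modules are injective, with at most one exception up to isomorphism.

\begin{Theo}[First Invariance Theorem]\label{thm:first}
If $A$ and $B$ are almost self-injective and derived equivalent, then $\gldim A=\gldim B$ and $\domdim A=\domdim B$.
\end{Theo}

\begin{proof}
The hypotheses are symmetric in $A$ and $B$, so it suffices to verify the conditions of Proposition \ref{prop:ineq} for $A$. By \eqref{eq:simples}, $\N_A$ contains at most one simple module up to isomorphism. So \eqref{D} holds when $d$ is finite.

Suppose $0<g<\infty$ and $\Ext^g_A(S,T)\neq0$ for simple modules $S$ and $T$. Then $P(T)$ is a summand of the last term $P_g$ of the minimal projective resolution of $S$. It therefore embeds into the radical of $P_{g-1}$. Such an embedding cannot split, so $P(T)$ is not injective. Dually, $I(S)$ is not projective. By \eqref{eq:simples}, both $S$ and $T$ are in $\N_A$. Thus $S\cong T$, and \eqref{G} holds.
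\end{proof}

\subsection{Algebras with anti-automorphisms fixing simples}

Let $\omega$ be an anti-automorphism of $A$, not necessarily of order two. Twisting by $\omega$ turns a left module $L$ into a right module $L^\omega$, a right module $R$ into a left module $R^\omega$, and a bimodule $M$ into a bimodule $M^\omega$. The actions are
\[
l\cdot x=\omega(x)l,\qquad x\cdot r=r\omega(x),\qquad x\cdot m\cdot y=\omega(y)m\omega(x)\qquad(x,y\in A).
\]
In each case twisting is an exact equivalence that commutes with $\DD$. One says that $\omega$ \emph{fixes simples} if $\DD(S^\omega)\cong S$ for every simple module $S$.

\begin{Theo}[Second Invariance Theorem]\label{thm:second}
Let $A$ and $B$ be derived equivalent algebras, each with an anti-automorphism fixing simples. Then:

{\rm (a)} $\gldim A=\gldim B$.

{\rm (b)} If $\domdim A\geq1$ and $\domdim B\geq1$, then $\domdim A=\domdim B$.
\end{Theo}

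\begin{proof}
Again it suffices to verify the conditions of Proposition \ref{prop:ineq}.

(a) The functor $L\mapsto L^*=\DD(L^\omega)$ is a contravariant equivalence of the category of $A$-modules with itself, and it fixes the simple modules. Hence $\Ext^i_A(S,T)\cong\Ext^i_A(T,S)$ for all $i$ and all simple $S$ and $T$, which gives \eqref{G}.

(b) The same functor sends $P(S)$ to $I(S)\cong\nu P(S)$, and it permutes the indecomposable projective-injective modules. So $\nu(Ae)\cong(Ae)^*\cong Ae$. By \eqref{eq:nudom}, $\Ndomdim A\geq1$, and likewise $\Ndomdim B\geq1$.

It remains to check \eqref{D} for finite $d$. Tensor-hom adjunction gives
\begin{equation}\label{eq:triple}
\Hom(\nu S,T[d])\cong\DD\HH^{-d}\big(\DD(T)\otimesL_A\DD(A)\otimesL_AS\big).
\end{equation}
For $R$, $M$ and $L$ as above, $r\otimes m\otimes l\mapsto l\otimes m\otimes r$ is a natural isomorphism of vector spaces $R\otimes_AM\otimes_AL\to L^\omega\otimes_AM^\omega\otimes_AR^\omega$. Applying it to projective resolutions of $R$ and $L$, with the sign $(-1)^{ij}$ in bidegree $(i,j)$, gives
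\[
R\otimesL_AM\otimesL_AL\cong L^\omega\otimesL_AM^\omega\otimesL_AR^\omega.
\]
For simple $S$ and $T$ we have $S^\omega\cong\DD(S)$ and $\DD(T)^\omega\cong T$. Also $\DD(A)^\omega\cong\DD(A)$, because $\omega:A\to A^\omega$ is an isomorphism of bimodules. Consequently
\[
\DD(T)\otimesL_A\DD(A)\otimesL_AS\cong\DD(S)\otimesL_A\DD(A)\otimesL_AT,
\]
and \eqref{D} follows from \eqref{eq:triple}.
\end{proof}

\noindent\textit{Remark.}
Conditions \eqref{G} and \eqref{D} concern $A$ alone. So an algebra in either class has the least global dimension in its derived equivalence class; compare \cite[Corollary 5.14]{FHK}. If its dominant dimension is positive, then no derived equivalent algebra of $\nu$-dominant dimension at least one has a larger dominant dimension. In particular, Theorem \ref{thm:second} remains true when one of the two algebras is almost self-injective instead of having an anti-automorphism.

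\end{document}
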